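\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assM}{Assumption (M)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ent}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sd}{\mathsf d}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Sharp propagation of chaos for averaged spin glass dynamics}
\author{Claude}
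\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of propagation of chaos for the disorder-averaged Langevin dynamics of the Sherrington--Kirkpatrick and mixed $p$-spin models with bounded soft spins. At any temperature and on any bounded time interval, the law of $k$ out of $n$ trajectories is within $O(k^2/n^2)$ of its limit in relative entropy and within $O(k/n)$ in total variation. Both orders are attained. The couplings may be symmetric or not, and may have any subgaussian law for which the third moments of the pair couplings vanish. Without this last condition the entropy is $O(k/n)$, which is again sharp. The proof identifies the averaged dynamics with a non-pairwise mean field system on path space, and expands its drift inside the BBGKY entropy identity.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ soft spins in the interval $(-1,1)$, evolving according to
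\begin{equation}\label{eq:SK}
dX^i_t=-U'(X^i_t)\,dt+\frac{\beta}{\sqrt n}\sum_{j\ne i}J_{ij}X^j_t\,dt+dB^i_t,\qquad X^i_0\ \text{iid with law }\mu_0 .
\end{equation}
Here $U$ is a confining potential, the $B^i$ are independent Brownian motions, and $J$ is a random matrix with centered entries of variance one. For symmetric $J$ this is the Langevin dynamics of the Sherrington--Kirkpatrick (SK) model. For $J$ with iid entries it is a model of a neural network \cite{CS}. Sompolinsky and Zippelius \cite{SZ} predicted that for large $n$ a single spin follows a self-consistent non-Markovian equation, whose law we call $\mu$. Such descriptions are now known as dynamical mean field theory.

The limit can be studied in two ways:
\begin{enumerate}
\item \emph{Averaged}: one considers the law $\pi^k$ of the trajectories $(X^1,\dots,X^k)$, with $J$ integrated out.
\item \emph{Quenched}: one considers their conditional law given $J$.
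\end{enumerate}
This paper is about the first, which governs all disorder averages of observables of the spins. For Gaussian $J$, Ben Arous and Guionnet \cite{BG95,BG97} and Guionnet \cite{G97} proved that $\pi^k\to\mu^{\otimes k}$ for fixed $k$. Their theorems are qualitative. They leave open the order of the error, and how fast $k$ may grow with $n$.

We answer both questions, for \eqref{eq:SK} and for its mixed $p$-spin generalizations. Under a mild nondegeneracy condition on $\mu_0$, and for $n$ large,
\begin{equation}\label{eq:main}
\ent(\pi^k\,\|\,\mu^{\otimes k})\asymp\frac{k^2}{n^2},\qquad \|\pi^k-\mu^{\otimes k}\|_{\TV}\asymp\frac kn,\qquad 2\le k\le n,
\end{equation}
where $\ent$ is relative entropy on path space. Thus the error is of order $1/n$ for fixed $k$, although each coupling has size $n^{-1/2}$, and chaos holds exactly when $k=o(n)$. The couplings need not be Gaussian, but their third moments must vanish. If they do not, the entropy can be of order $k/n$.

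The rate $k^2/n^2$ was discovered by Lacker \cite{L} for pairwise mean field interactions. Our starting point is the recent extension by Arnese and Lacker \cite{AL} to drifts $V(m^n_t,X^i_t)$ that are nonlinear in the empirical measure. They write the marginal entropy in terms of a conditional expectation of the drift, and expand the drift around the limit. The linear term is a pairwise interaction. The remainder is quadratic in the fluctuations of the empirical measure, so its mean square is $O(1/n^2)$, and it does not affect the rate.

The system \eqref{eq:SK} is not of this form, but averaging brings it close. The averaged drift involves the posterior mean of $J$ given the trajectories. We show that, up to an error $O(1/n)$, this drift solves a linear equation whose coefficients depend on the empirical measure \emph{of paths}. The operator in that equation is the identity plus a nonnegative operator at every temperature. Its inverse produces a non-pairwise drift, to which we apply the expansion of \cite{AL}.

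Two steps of \cite{AL} must then be replaced. The drift depends on the past through stochastic integrals, so the remainder cannot be treated by the backward equation on Wasserstein space. We compute it for independent paths and change measure. Moreover, the linear term is not bounded or Lipschitz uniformly in the tagged path, so the usual differential inequalities between levels of the hierarchy do not close. We instead show that revealing one more trajectory moves the conditional drift by $O(1/n)$, and add up these martingale increments.

\section{Results}

\subsection{The model and its limit}

Fix $T>0$, an integer $\bar p\ge2$, and $\beta_2,\dots,\beta_{\bar p}\ge0$. For $e\subset[n]$ write $X^e_t=\prod_{j\in e}X^j_t$. We study
\begin{equation}\label{eq:model}
dX^i_t=\big(h^i_t-U'(X^i_t)\big)dt+dB^i_t,\qquad 
h^i_t=\sum_{p=2}^{\bar p}\sigma_p\sum_{|e|=p,\ e\ni i}J_{e,i}X_t^{e\setminus i},\qquad \sigma_p^2=\frac{\beta_p^2\,(p-1)!}{n^{p-1}},
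\end{equation}
with iid initial conditions of law $\mu_0$ on $(-1,1)$.

\begin{assA}\ 
\begin{enumerate}
\item $U\in C^2((-1,1))$, and the diffusion $dX_t=-U'(X_t)dt+dB_t$ never reaches $\pm1$.
\item The vectors $J_e=(J_{e,i})_{i\in e}$ are independent of each other and of $(X_0,B)$. For $|e|=p$, $J_e$ is a copy of a fixed exchangeable subgaussian vector in $\R^p$, whose entries have mean $0$, variance $1$ and pairwise correlation $\rho_p$.
\end{enumerate}
\end{assA}

If $J_{e,i}$ does not depend on $i$, then $\rho_p=1$ and \eqref{eq:model} is the Langevin dynamics of the mixed $p$-spin model. Independent entries give the asymmetric model, with $\rho_p=0$. The case $\bar p=2$ is \eqref{eq:SK}.

Let $\cC=C([0,T];(-1,1))$, and let $P$ be the law of the diffusion in (A)(1) started from $\mu_0$. Given $J$, the fields $h^i$ are bounded. By Girsanov's theorem, \eqref{eq:model} has a unique weak solution, with law equivalent to $P^{\otimes n}$. The paths $X^i$ are exchangeable, and $\pi^k$ denotes the law of $(X^1,\dots,X^k)$. We write $\nu[t]$ for the restriction of a law $\nu$ to $[0,t]$. Set
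\[
w_t(x)=x_t-x_0+\int_0^tU'(x_s)\,ds,\qquad W^i=w(X^i),
\]
so that $w$ is a Brownian motion under $P$, and $dW^i_t=h^i_tdt+dB^i_t$. Integrals against $dw$ are defined pathwise as in \cite{K}. This gives a single measurable, non-anticipative functional which agrees a.s.\ with the It\^o integral whenever the integrator is a continuous semimartingale and the integrand is continuous and adapted.

We now define the limit. For $0<t\le T$ let $\cH_t=L^2([0,t],\,t^{-1}du+\delta_t)$, with norm $|\cdot|$. An element of $\cH_t$ has a well defined value at $u=t$, bounded by its norm. Put $\sd=\bar p-1$. Given a map $x\mapsto f^x$ from $\cC$ to $\cH_t$, and paths $x$ and $\by=(y^1,\dots,y^\sd)$, define $\Gamma[f](x,\by)\in\cH_t$ by
\begin{equation}\label{eq:Gamma}
\begin{split}
\Gamma[f](x,\by)(u)=\sum_{p=2}^{\bar p}\beta_p^2\,y^1_u\cdots y^{p-1}_u\bigg(&\int_0^ty^1_s\cdots y^{p-1}_s\big(dw_s(x)-f^x_s\,ds\big)\\
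&+\rho_p(p-1)\int_0^tx_s\,y^2_s\cdots y^{p-1}_s\big(dw_s(y^1)-f^{y^1}_sds\big)\bigg).
\end{split}
\end{equation}
For $\nu$ with $\ent(\nu\,\|\,P)<\infty$, the linear equation
\begin{equation}\label{eq:f}
f^x=\int\Gamma[f](x,\by)\,\nu^{\otimes\sd}(d\by)
\end{equation}
has a unique $\nu$-integrable solution $f_{\nu,t}$ (see Lemma \ref{lm:stab} and Appendix \ref{ap:limit}). We set $V_t(\nu,x)=f^x_{\nu,t}(t)$. It depends only on $\nu[t]$ and on $x|_{[0,t]}$.

\begin{proposition}\label{pr:limit}
Under \textup{(A)} there is a unique law $\mu$ on $\cC$ with $\ent(\mu\,\|\,P)<\infty$ which solves
\[
dX_t=\big(V_t(\mu,X)-U'(X_t)\big)dt+dB_t,\qquad X_0\sim\mu_0,\qquad \mu=\mathrm{Law}(X).
\]
The density $d\mu/dP$ is positive and belongs to $L^{1+\delta}(P)$ for some $\delta>0$.
\end{proposition}

The law $\mu$ depends on the disorder only through the numbers $\rho_p$. One should read $f^x_{\mu,t}(u)$ as the best estimate of the local field at time $u$, given the trajectory $x$ up to time $t$. The two lines of \eqref{eq:Gamma} correspond to the colored noise and the retarded self-interaction of \cite{SZ}.

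\subsection{Main results}

The sharp rate requires one more condition, which concerns only the pair couplings.

\begin{assM}
Either $\beta_2=0$, or $\E[J_{e,i}J_{e,j}J_{e,l}]=0$ whenever $|e|=2$ and $i,j,l\in e$.
\end{assM}

\begin{theorem}\label{th:upper}
Suppose \textup{(A)} holds. For all $1\le k\le n$:
\begin{enumerate}
\item $\ent(\pi^k\,\|\,\mu^{\otimes k})\le Ck/n$.
\item If \textup{(M)} also holds, then $\ent(\pi^k\,\|\,\mu^{\otimes k})\le Ck^2/n^2$, and so $\|\pi^k-\mu^{\otimes k}\|_{\TV}\le Ck/n$.
\end{enumerate}
The constant $C$ depends only on $T$, $(\beta_p)_{p\le\bar p}$ and the laws of the couplings.
\end{theorem}

Neither part can be improved. To state this, let $q_0=\int x^2\,d\mu_0$ and
\[
\xi(r)=\sum_p\beta_p^2r^{p-1},\qquad \eta(r)=\sum_p\rho_p(p-1)\beta_p^2r^{p-2},\qquad 
v_0=\xi'(q_0)^2\,\mathrm{Var}_{\mu_0}(x^2)+\eta(q_0)^2q_0^2 .
\]
As long as some $\beta_p$ is nonzero, we have $v_0>0$ for symmetric couplings whenever $\mu_0\neq\delta_0$, and for any couplings whenever $|X^1_0|$ is not deterministic.

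\begin{theorem}\label{th:lower}
Suppose \textup{(A)} holds. In each of the following cases there are $c>0$ and $n_0$ such that the stated bounds hold for $n\ge n_0$.
\begin{enumerate}
\item If \textup{(M)} holds and $v_0>0$, then for $2\le k\le n$,
\[
\ent(\pi^k\,\|\,\mu^{\otimes k})\ge ck^2/n^2,\qquad \|\pi^k-\mu^{\otimes k}\|_{\TV}\ge ck/n .
\]
\item For the symmetric model \eqref{eq:SK} with $\beta>0$, $\E J_{12}^3\ne0$ and $\int x^3d\mu_0\ne0$, we have $\ent(\pi^k\,\|\,\mu^{\otimes k})\ge ck/n$ for $1\le k\le n$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the assumptions}

Up to a rescaling of the interval, (A)(1) is the setting of \cite{BG95,DLZ}; an example is $U(x)=-\log(1-x^2)$. No convexity or evenness of $U$ is needed, so an external field is allowed. The initial law is arbitrary, and the $\beta_p$ need not be small. Gaussian and $\pm1$ couplings satisfy (M). There is no third moment condition for $p\ge3$, because each spin then sees at least of order $n^2$ couplings.

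One may add independent centered subgaussian diagonal terms $n^{-1/2}J_{ii}X^i_t$ to \eqref{eq:SK}. The proof of Lemma \ref{lm:stein} shows that their posterior means are $O(1/n)$, so they are absorbed in the error term of Proposition \ref{pr:closed}. In particular, in the settings of \cite{BG95,BG97,G97} our $\mu$ is the law found there, since both are limits of $\pi^1$.

We do use that the spins are bounded, that the mixture is finite and that the noise is nondegenerate. The constants grow with $T$, and we make no claim about long times.

\subsection{Application: finite-size errors and universality}

The following statements are immediate from Theorems \ref{th:upper} and \ref{th:lower}.

\begin{corollary}
Suppose \textup{(A)} and \textup{(M)} hold.
\begin{enumerate}
\item For every measurable $\varphi:\cC\to[-1,1]$,
\[
\Big|\E\Big[\frac1n\sum_{i=1}^n\varphi(X^i)\Big]-\int\varphi\,d\mu\Big|\le\frac Cn .
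\]
In particular, the averaged autocorrelation function is within $C/n$ of its limit, uniformly on $[0,T]^2$.
\item If $\bar\pi^k$ comes from another disorder satisfying \textup{(A)} and \textup{(M)}, with the same $\rho_p$, then $\|\pi^k-\bar\pi^k\|_{\TV}\le Ck/n$.
\item If $v_0>0$, then $\|\pi^{k_n}-\mu^{\otimes k_n}\|_{\TV}\to0$ if and only if $k_n=o(n)$.
\end{enumerate}
\end{corollary}

\subsection{Related literature}

The limit of \eqref{eq:SK} was first obtained by large deviations, at high temperature and for Gaussian couplings, in \cite{BG95} (asymmetric) and \cite{BG97} (symmetric). Guionnet \cite{G97} removed the restriction on the temperature. Spherical mixed models are treated in \cite{BDG}, and orthogonally invariant couplings in \cite{FMWW}. Dembo, Lubetzky and Zeitouni \cite{DLZ} proved universality of the limit, without a rate, by an argument which uses the independence of the rows of $J$. Dembo and Gheissari \cite{DG} allow symmetric $J$ and compare expectations of polynomial observables up to $O(n^{-1/2})$, for linear drifts.

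The closest quantitative work is that of Arnese and Hu \cite{AH}. For iid, hence asymmetric, pair couplings satisfying a $T_2$ inequality, they obtain Wasserstein rates and concentration for the quenched law. They also use filtering. We do not study the quenched law. On the other hand, our results cover symmetric, discrete and higher order couplings, hold in entropy on path space, and have matching lower bounds. We know of no earlier result that determines the rate for the averaged law, for any choice of couplings.

The sharp bounds of \cite{L} were extended to interaction matrices in \cite{LYZ}, but for nonnegative matrices rather than signed ones of the scale in \eqref{eq:SK}. The main theorem of \cite{AL} requires a Markovian drift with six bounded derivatives. Our proof of Theorem \ref{th:upper}(1) follows the scheme of Jabin and Wang \cite{JW}, which pairs the entropy inequality with an exponential law of large numbers. Changes of measure over short time intervals were used for propagation of chaos by Jabir \cite{J}. Lemma \ref{lm:stein} is an approximate integration by parts of the kind used for the free energy in \cite{CH}. That second differences in $k$ of the marginal entropies should be $O(1/n^2)$ is noted heuristically in \cite{W}; Lemma \ref{lm:infl} is in this spirit.

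\subsection{Outline}

Section \ref{se:entropy} proves Theorem \ref{th:upper}, assuming an expansion of the averaged drift. Section \ref{se:drift} derives the equation for this drift, and Section \ref{se:rem} proves the expansion. The lower bounds are in Section \ref{se:lower}. The appendices contain a Novikov-type estimate and the construction of $\mu$.

\section{Entropy bounds via the BBGKY hierarchy}\label{se:entropy}

Assumption (A) is in force from now on, and $n\ge2$. Constants $C,c,C_q$ never depend on $n$, $k$ or $t\le T$. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$, and $Y=\cO(\epsilon)$ if $\|Y\|_q\le C_q\epsilon$ for every $q<\infty$. Conditional expectations that depend on time are taken in progressively measurable versions.

Two standard inequalities will be used often. The first is the entropy inequality $\int F\,d\nu\le\ent(\nu\,\|\,\nu')+\log\int e^Fd\nu'$. The second involves $\Hel^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$, which is at most $\ent(\nu\,\|\,\nu')$. By Cauchy--Schwarz, for $F$ with values in a Hilbert space,
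\begin{equation}\label{eq:hel}
\Big|\int F\,d(\nu-\nu')\Big|^2\le2\,\Hel^2(\nu,\nu')\int|F|^2d(\nu+\nu').
\end{equation}

\subsection{The entropy identity}

Let $\cG^k_t=\sigma(X^i_s:i\le k,\,s\le t)$ and $\cG_t=\cG^n_t$. These $\sigma$-fields do not contain $J$. Define
\[
D^i_t=\E[h^i_t\,|\,\cG_t]-V_t(\mu,X^i),\qquad D^{i,k}_t=\E[D^i_t\,|\,\cG^k_t],\qquad H_k(t)=\ent(\pi^k[t]\,\|\,\mu^{\otimes k}[t]).
\]
For fixed $n$ we have $\E\int_0^T|D^i_t|^2dt<\infty$. Indeed, $h^i$ has all moments, $V_t(\mu,\cdot)$ is subgaussian under $P$ by \eqref{eq:fbound}, and $\ent(\pi^1\,\|\,P)<\infty$.

We use the path space form of the BBGKY hierarchy, which is the innovation theorem followed by Girsanov's theorem; see \cite[Lemmas 4.1 and 4.4]{L}. There is a $(\cG^k_t)$-Brownian motion $(\hat B^i)_{i\le k}$ such that $dW^i_t=(V_t(\mu,X^i)+D^{i,k}_t)dt+d\hat B^i_t$, and
\begin{equation}\label{eq:loglik}
\log\frac{d\pi^k[t]}{d\mu^{\otimes k}[t]}(X^1,\dots,X^k)=M^k_t+\frac12[M^k]_t,\qquad M^k_t=\sum_{i\le k}\int_0^tD^{i,k}_s\,d\hat B^i_s .
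\end{equation}
By exchangeability,
\begin{equation}\label{eq:Hk}
H_k(t)=\frac k2\int_0^t\E|D^{1,k}_s|^2\,ds .
\end{equation}

The next proposition splits $D^i$ into a pairwise term and a remainder. It is proved in Sections \ref{se:drift} and \ref{se:rem}.

\begin{proposition}\label{pr:exp}
We have $H_n(T)\le C$. If \textup{(M)} holds, there are non-anticipative kernels $\psi_t:\cC^2\to\R$, not depending on $n$, such that:
\begin{enumerate}
\item $\int\psi_t(x,y)\,\mu(dy)=0$ for a.e.\ $x$. The $L^q$ norm of $\psi_t$ is at most $C_q$ under $\pi^2$, and under $\nu\otimes\nu'$ for $\nu,\nu'\in\{\mu,\pi^1\}$.
\item $\frac1n\sum_{j\ne i}\psi_t(X^i,X^j)=\cO(n^{-1/2})$.
\item $D^i_t=\frac1n\sum_{j\ne i}\psi_t(X^i,X^j)+\cO(1/n)$.
\end{enumerate}
\end{proposition}

\subsection{The influence of one trajectory}

Given all other trajectories, the law of $X^l$ is within about $n^{-1/2}$ of $\mu$. Conditioning on $X^l$ should therefore move a quantity of size $n^{-1/2}$ by only $1/n$.

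\begin{lemma}\label{lm:infl}
Suppose \textup{(M)} holds, and fix $l\in[n]$. Let $\tilde\pi$ be the law on $\cC^n$ under which $X^l\sim\mu$ is independent of $(X^j)_{j\ne l}\sim\pi^{n-1}$, and let $\tilde\E$ be its expectation. Let $\cG\subset\cG_T$ be a $\sigma$-field, and let $Y$ be $\cG_T$-measurable with
\[
Y=\cO(n^{-1/2}),\qquad\tilde\E Y^2\le C,\qquad\tilde\E[Y\,|\,\cG]=0 .
\]
Then $\E[Y\,|\,\cG]=\cO(1/n)$.
\end{lemma}

\begin{proof}
Put $\check D^l=0$, and for $i\ne l$ let $\check D^i_s$ be the conditional expectation of $D^i_s$ given the paths $(X^j)_{j\ne l}$ up to time $s$. Under $\tilde\pi$ the drift of $W^i$ is $V_s(\mu,X^i)+\check D^i_s$. Hence $\ell_s=d\pi^n[s]/d\tilde\pi[s]$ is continuous, $\ell_0=1$, and
\[
\log\ell_s=\sum_{i=1}^n\int_0^s(D^i_u-\check D^i_u)\,d\hat B^i_u+\frac12\sum_{i=1}^n\int_0^s|D^i_u-\check D^i_u|^2du,
\]
with $\hat B$ as in \eqref{eq:loglik} for $k=n$. By Proposition \ref{pr:exp}, $D^l_u=\cO(n^{-1/2})$. For $i\ne l$, $D^i_u$ differs by $\cO(1/n)$ from $\frac1n\sum_{j\ne i,l}\psi_u(X^i,X^j)$, which does not involve $X^l$. So $D^i_u-\check D^i_u=\cO(1/n)$, and $\sum_i|D^i_u-\check D^i_u|^2=\cO(1/n)$. The Burkholder--Davis--Gundy inequality gives
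\[
\sup_{s\le T}|\log\ell_s|=\cO(n^{-1/2}).
\]

Let $\mathcal B$ be the event that $\ell$ hits $1/2$ during $[0,T]$. Then $\P(\mathcal B)\le C_qn^{-q}$ for every $q$. Optional stopping at the hitting time gives $\tilde\pi(\mathcal B)=2\P(\mathcal B)$. Off $\mathcal B$ we have $|1-1/\ell_T|\le2|\log\ell_T|$.

Now fix $q\ge2$, let $\Delta=\E[Y\,|\,\cG]$, and put $F=\mathrm{sign}(\Delta)|\Delta|^{q-1}1_{|\Delta|\le1}$. Since $\tilde\E[FY]=0$,
\[
a:=\E\big[|\Delta|^q1_{|\Delta|\le1}\big]=\E[FY]=\E\big[FY(1-\ell_T^{-1})1_{\mathcal B^c}\big]+\E[FY1_{\mathcal B}]-\tilde\E[FY1_{\mathcal B}].
\]
By H\"older's inequality, the first term is at most $2a^{1-1/q}\|Y\|_{2q}\|\log\ell_T\|_{2q}\le C_qa^{1-1/q}/n$. The other two are at most $C_qn^{-q}$ in absolute value, by Cauchy--Schwarz and $|F|\le1$. Hence $a\le C_qn^{-q}$. Finally, $\E[|\Delta|^q1_{|\Delta|>1}]\le\E|Y|^{2q}\le C_qn^{-q}$.
\end{proof}

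\begin{proposition}\label{pr:Dk}
If \textup{(M)} holds, then $D^{1,k}_t=\cO(\sqrt k/n)$ for $1\le k\le n$.
\end{proposition}

\begin{proof}
We start with the increments in $k$. For $l\ge2$ put
\[
Y^0=\frac1n\sum_{j\ne1,l}\psi_t(X^1,X^j),\qquad Y=Y^0-\E[Y^0\,|\,\cG^{l-1}_t].
\]
Then $Y=\cO(n^{-1/2})$. It is a function of $(X^j)_{j\ne l}$, whose law is the same under $\P$ and $\tilde\pi$. Since $X^l$ is independent of these paths under $\tilde\pi$, we have $\tilde\E[Y\,|\,\cG^l_t]=0$. Lemma \ref{lm:infl} applies, and $D^1_t=Y^0+\cO(1/n)$, so
\begin{equation}\label{eq:incr}
D^{1,l}_t-D^{1,l-1}_t=\E[Y\,|\,\cG^l_t]+\cO(1/n)=\cO(1/n).
\end{equation}

Next we treat $k=1$. Let $\bar\psi_t(x)=\int\psi_t(x,y)\,\pi^1(dy)=\int\psi_t(x,y)\,(\pi^1-\mu)(dy)$. By \eqref{eq:hel} and Proposition \ref{pr:exp}(1), $\bar\psi_t(X^1)=\cO(\sqrt{H_1(t)})$. Superadditivity of entropy gives $H_1(t)\le H_n(t)/n\le C/n$. Therefore
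\[
Y=\frac1n\sum_{j\ge2}\big(\psi_t(X^1,X^j)-\bar\psi_t(X^1)\big)
\]
satisfies the hypotheses of Lemma \ref{lm:infl} with $l=1$ and $\cG=\cG^1_t$. It follows that
\[
D^{1,1}_t=\tfrac{n-1}n\,\bar\psi_t(X^1)+\cO(1/n)=\cO\big(\sqrt{H_1(t)}+1/n\big).
\]
By \eqref{eq:Hk}, $H_1(t)\le C\int_0^t(H_1(s)+n^{-2})\,ds$. Gronwall's inequality gives $H_1(T)\le C/n^2$, and so $D^{1,1}_t=\cO(1/n)$.

The sequence $(D^{1,l}_t)_{l\le n}$ is a martingale in $l$. Its first term and its increments \eqref{eq:incr} are $\cO(1/n)$, so Burkholder's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By superadditivity, $H_k(T)\le H_n(T)/\lfloor n/k\rfloor\le Ck/n$. Under (M), insert Proposition \ref{pr:Dk} in \eqref{eq:Hk}, and apply Pinsker's inequality.
\end{proof}

\section{The averaged drift}\label{se:drift}

Fix $t\in(0,T]$. We split \eqref{eq:Gamma} as $\Gamma[f]=\Gamma^0-\Lambda[f]$, where $\Gamma^0=\Gamma[0]$ contains the $dw$ integrals and $\Lambda$ is linear. Since the spins are bounded by one,
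\begin{equation}\label{eq:Lam}
|\Lambda[f](x,\by)|\le Ct\big(|f^x|+|f^{y^1}|\big).
\end{equation}
For a probability measure $\nu$ on $\cC$ define $(\cK_\nu f)^x=\int\Lambda[f](x,\by)\,\nu^{\otimes\sd}(d\by)$. Then \eqref{eq:f} reads $(I+\cK_\nu)f=\int\Gamma^0(\cdot,\by)\,\nu^{\otimes\sd}(d\by)$.

\subsection{Stability of the linear equation}

The following lemma is the reason that no condition on the temperature appears.

\begin{lemma}\label{lm:stab}
Let $\nu$ be any probability measure on $\cC$. Let $\phi$ be an $\cH_t$-valued $\nu$-integrable map, defined on a set of full $\nu$-measure. Then $(I+\cK_\nu)f=\phi$ has a unique $\nu$-integrable solution on that set, and at each of its points
\[
|f^x|\le C\Big(|\phi^x|+\int|\phi|\,d\nu\Big).
\]
The constant does not depend on $\nu$ or $t$.
\end{lemma}

\begin{proof}
The function $\cK_\nu f$ depends only on the components of $f$ in $L=L^2([0,t],t^{-1}du)$, and it is bounded pointwise in $u$ in terms of their norms. So it suffices to solve the equation in $L$; the equation then determines and bounds the value at $u=t$.

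For $f\in L^2(\nu;L)$ and $\bz\in\cC^p$ put $F_j(\bz)=\int_0^tf^{z^j}_s\prod_{l\ne j}z^l_s\,ds$. From \eqref{eq:Gamma} and symmetry,
\[
t\,\langle f,\cK_\nu f\rangle=\sum_p\beta_p^2\int\big(F_1^2+\rho_p(p-1)F_1F_2\big)\,d\nu^{\otimes p}
=\sum_p\frac{\beta_p^2}p\int\E\Big[\Big(\sum_{j=1}^pJ_{[p],j}F_j\Big)^2\Big]d\nu^{\otimes p}\ge0 .
\]
Thus $I+\cK_\nu$ is invertible on $L^2(\nu;L)$, and its inverse has norm at most one.

Write $\cK_\nu=\mathcal D+\mathcal S$ according to the two lines of \eqref{eq:Gamma}. The operator $\mathcal D$ acts separately on each $f^x$, through the nonnegative definite kernel $\xi(\int y_uy_s\,\nu(dy))$. So $(I+\mathcal D)^{-1}$ is a contraction of $L$. Also $|(\mathcal Sf)^x|\le C\int|f|\,d\nu$ for all $x$.

Let $f_0=(I+\mathcal D)^{-1}\phi$, and let $f_1\in L^2(\nu;L)$ solve $(I+\cK_\nu)f_1=-\mathcal Sf_0$, whose right side is bounded by $C\int|\phi|\,d\nu$. Then $f=f_0+f_1$ solves the equation $\nu$-a.e., and $\int|f|\,d\nu\le C\int|\phi|\,d\nu$. The formula $f^x=(I+\mathcal D)^{-1}(\phi^x-(\mathcal Sf)^x)$ defines $f$ at every point and gives the bound. By the same formula, an integrable solution with $\phi=0$ is bounded, and hence zero.
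\end{proof}

\subsection{The posterior mean of a coupling}

For $|e|=p$ and $j\in e$ let
\[
g_{e,j}=\sigma_pJ_{e,j},\qquad\Sigma_{e,j}=\int_0^tX^{e\setminus j}_s\,dB^j_s,\qquad A_{e,j}=\int_0^t(X^{e\setminus j}_s)^2ds\le t .
\]
Define also
\[
\Xi_{e,i}=\frac12\sum_{j,l\in e}\E[J_{e,i}J_{e,j}J_{e,l}]\big(\Sigma_{e,j}\Sigma_{e,l}-1_{j=l}A_{e,j}\big).
\]
The variables $\Sigma_{e,j}/\sqrt t$ are subgaussian uniformly in $n$, because the integrands are bounded by one. In particular $\Xi_{e,i}=\cO(t)$.

\begin{lemma}\label{lm:stein}
For $|e|=p$ and $i\in e$,
\[
\E[g_{e,i}\,|\,\cG_t]=\E\Big[\sigma_p^2\Big(\Sigma_{e,i}+\rho_p\sum_{j\in e\setminus i}\Sigma_{e,j}\Big)+\sigma_p^3\,\Xi_{e,i}\,\Big|\,\cG_t\Big]+\cO(\sigma_p^4).
\]
\end{lemma}

\begin{proof}
Drop the indices $e$ and $p$. Let $\cG'$ be generated by $\cG_t$ and all couplings other than $J_e$. By Girsanov's formula and Bayes' rule, the conditional law of $g$ given $\cG'$ is its prior law reweighted by
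\[
L(g)=\exp\Big(g\cdot S-\frac12\sum_jA_jg_j^2\Big),\qquad S_j=\int_0^tX_s^{e\setminus j}\big(dW^j_s-(h^j_s-g_{e,j}X^{e\setminus j}_s)\,ds\big).
\]
The vector $S$ is $\cG'$-measurable, as $g_{e,j}$ cancels from its definition. Also $S_j=\Sigma_j+A_jg_{e,j}$, so $S$ is subgaussian uniformly in $n$. By Taylor's formula,
\[
\Big|L(g)-1-g\cdot S-\frac12(g\cdot S)^2+\frac12\sum_jA_jg_j^2\Big|\le C|g|^3(1+|S|+|g|)^3e^{|g||S|}.
\]
Let $\E_g$ denote integration against the prior, with $S$ and $A$ held fixed. Jensen's inequality gives $\E_gL\ge e^{-C\sigma^2}$. Put $\Omega=(1+|S|)^Ce^{C\sigma^2|S|^2}$, with $C$ large. Since the prior is centered and subgaussian, $|\E_gL-1|\le C\sigma^2\Omega$. Expanding $\E_g[g_iL]$ in the same way, and enlarging $C$, we get
\[
\Big|\frac{\E_g[g_iL]}{\E_gL}-\sigma^2\Big(S_i+\rho\sum_{j\ne i}S_j\Big)-\frac{\sigma^3}2\sum_{j,l}\E[J_iJ_jJ_l]\big(S_jS_l-1_{j=l}A_j\big)\Big|\le C\sigma^4\Omega .
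\]
For each $q$ we have $\|\Omega\|_q\le C_q$ once $n\ge n_q$. For the finitely many smaller $n$ the $L^q$ estimate in the lemma is trivial.

In particular $\E[g_{e,j}\,|\,\cG']=\cO(\sigma^2)$, so $S_j=\E[\Sigma_j\,|\,\cG']+\cO(\sigma^2)$. Moreover $S_jS_l=\Sigma_j\Sigma_l+\cO(\sigma)$. Substitute these in the display, and condition on $\cG_t$.
\end{proof}

Define $\hat h^i\in\cH_t$ by $\hat h^i(u)=\E[h^i_u\,|\,\cG_t]$. Let $m^n=\frac1n\sum_i\delta_{X^i}$ be the empirical measure on $\cC$. The paths are a.s.\ distinct, so we may regard $\hat h$ as the map $X^i\mapsto\hat h^i$ on the support of $m^n$.

\begin{proposition}\label{pr:closed}
We have
\[
\hat h^i=\int\Gamma[\hat h](X^i,\by)\,(m^n)^{\otimes\sd}(d\by)+r^i,\qquad r^i=n^{-1/2}\,\E[\Theta^i\,|\,\cG_t]+\cO(1/n)\quad\text{in }\cH_t,
\]
where $\Theta^i(u)=\frac{\beta_2^3}n\sum_{j\ne i}X^j_u\,\Xi_{\{i,j\},i}$. Here $\Theta^i=\cO(t)$, and $\Theta^i=0$ under \textup{(M)}.
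\end{proposition}

\begin{proof}
Insert Lemma \ref{lm:stein} in $\hat h^i(u)=\sum_{e\ni i}\E[g_{e,i}\,|\,\cG_t]\,X^{e\setminus i}_u$. There are at most $n^{p-1}$ sets $e\ni i$ of size $p$. We have $n^{p-1}\sigma_p^4\le C/n$ for all $p$, and $n^{p-1}\sigma_p^3\le C/n$ for $p\ge3$. The $\sigma_2^3$ terms add up to $n^{-1/2}\E[\Theta^i\,|\,\cG_t]$.

It remains to identify the $\sigma_p^2$ terms. If $z$ is any product of spins, then
\begin{equation}\label{eq:condint}
\E\Big[\int_0^tz_s\,dB^j_s\,\Big|\,\cG_t\Big]=\int_0^tz_s\big(dW^j_s-\hat h^j_s\,ds\big),
\end{equation}
and this is $\cO(1)$. Write the sum over $e\ni i$ as $1/(p-1)!$ times a sum over ordered tuples of $p-1$ distinct indices other than $i$. By \eqref{eq:condint} we obtain the $p$-th term of $\int\Gamma[\hat h](X^i,\cdot)\,d(m^n)^{\otimes\sd}$, except for the tuples which repeat an index or contain $i$. These form a fraction $O(1/n)$ of all tuples, and each is $\cO(1)$ by \eqref{eq:condint}.
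\end{proof}

\section{Analysis of the remainder}\label{se:rem}

In this section we prove Proposition \ref{pr:exp}. We write $\E_\mu$ for expectation when the $X^i$ are iid with law $\mu$. The needed estimates are first proved under $\E_\mu$, and then transferred to $\P$.

\subsection{Estimates for independent paths}

For $\bz\in\cC^l$ let
\[
\mathsf S_t(\bz)=\sum_{m=1}^\sd\ \sum_{j_0,\dots,j_m\in[l]}\Big|\int_0^tz^{j_1}_s\cdots z^{j_m}_s\,dw_s(z^{j_0})\Big| .
\]
Call a family of kernels $F=F_t:\cC^l\to\cH_t$ \emph{tame} if, for some $C$ and $l'$ not depending on $t$,
\[
|F(\bz)|\le C\int\mathsf S_t(\bz,\bz')\,\mu^{\otimes l'}(d\bz').
\]
The kernel is only required to be defined where the right side is finite. The kernel $\Gamma^0$ is tame. Tameness is preserved by sums, by integrating variables against $\mu$, by $\Lambda$, and by $(I+\cK_\mu)^{-1}$; the last two follow from \eqref{eq:Lam} and Lemma \ref{lm:stab}. Tame kernels have two further properties.

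\begin{enumerate}
\item[(T1)] For any indices, distinct or not, $\E_\mu\exp(c|F(X^{i_1},\dots,X^{i_l})|^2/t)\le2$. Indeed, under a power of $P$ each integral in $\mathsf S_t$ is a martingale with quadratic variation at most $t$. Only boundedly many paths are involved, so we conclude by Jensen's and H\"older's inequalities and $d\mu/dP\in L^{1+\delta}(P)$.
\item[(T2)] Suppose that, in a common filtration, each $w(z^j)$ is a Brownian motion plus a drift whose $L^q$ norm is at most $b$ at all times, where $q\ge2$. Then $F(\bz)$ has $L^q$ norm at most $C_q(1+b)$. This follows from the Burkholder--Davis--Gundy inequality, since $V_t(\mu,\cdot)$ has bounded moments under $\mu$ by (T1).
\end{enumerate}

\begin{lemma}\label{lm:V}
Let $F(x,\by)$, $\by\in\cC^l$, be tame with $\int F(x,\cdot)\,d\mu^{\otimes l}=0$. Put $F^i=\int F(X^i,\cdot)\,d(m^n)^{\otimes l}$.
\begin{enumerate}
\item $(\E_\mu|F^i|^q)^{1/q}\le C_qn^{-1/2}$. If $F(x,\cdot)$ vanishes upon integrating any $l-1$ of its variables against $\mu$, the bound improves to $C_q/n$.
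\item $\E_\mu\exp\big(\frac ct\sum_{i=1}^n|F^i|^2\big)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tuples which repeat an index or contain $i$ have total weight $O(1/n)$. By (T1) and Jensen's inequality they may be discarded in both parts, and we may assume $n>l$. So we replace $F^i$ by the average $\bar F^i$ over tuples of distinct indices other than $i$.

(1) Given $X^i$, this is a U-statistic. The term of order $j$ in its Hoeffding decomposition has $L^q$ norm $O(n^{-j/2})$, by $j$ applications of Burkholder's inequality in Hilbert space. The term of order zero vanishes. Under the additional hypothesis, so does the term of order one.

(2) Rescale so that $\int e^{|F|^2}d\mu^{\otimes(l+1)}\le2$. We use the averaging device of Hoeffding \cite{H}. Let $m=\lfloor n/(l+1)\rfloor$. Given an ordering of the $n$ paths, tag the first $m$ and cut the next $ml$ into blocks $\boldsymbol Y^1,\dots,\boldsymbol Y^m$ of length $l$. Put $Z_i=\frac1m\sum_bF(X^i,\boldsymbol Y^b)$ if $i$ is tagged, and $Z_i=0$ otherwise. The average of $Z_i$ over all orderings is $\frac mn\bar F^i$. By convexity it suffices to bound $\E_\mu\exp(c\sum_{i\le m}|Z_i|^2)$ for the natural ordering.

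Let $\lambda_i^2=1\vee\log_2\int e^{|F(X^i,\cdot)|^2}d\mu^{\otimes l}$. Then $\E_\mu2^{\lambda_i^2}\le4$, and by Jensen's inequality $\int e^{|F(X^i,\cdot)|^2/\lambda_i^2}d\mu^{\otimes l}\le2$.

If $\chi_1,\dots,\chi_m$ are iid centered vectors in a Hilbert space with $\E e^{|\chi_1|^2}\le2$, then $\|\sum_b\chi_b\|_q\le C\sqrt{qm}$. For $q\le m$ this follows from symmetrization and the Kahane--Khintchine inequality, and for $q>m$ from $|\sum_b\chi_b|\le\sum_b|\chi_b|$. Consequently, for a universal $c_0>0$ and each $i\le m$,
\[
\E_\mu\big[\exp(c_0m|Z_i|^2/\lambda_i^2)\,\big|\,X^1,\dots,X^m\big]\le2 .
\]
Let $\mathcal A=\{\sum_{i\le m}\lambda_i^2\le4m\}$. Jensen's inequality with the weights $\lambda_i^2/4m$ gives
\[
\E_\mu\Big[1_{\mathcal A}\exp\Big(\frac{c_0}4\sum_{i\le m}|Z_i|^2\Big)\Big]\le2 .
\]
By Markov's inequality, $\mathcal A^c$ has probability at most $4^{-m}$. Finally, $\sum_i|Z_i|^2\le\frac1m\sum_{i,b}|F(X^i,\boldsymbol Y^b)|^2$. The right side is an average, over cyclic shifts of $b$, of sums of $m$ independent terms. Hence $\E_\mu\exp(\sum_i|Z_i|^2)\le2^m$, and Cauchy--Schwarz yields $\E_\mu[1_{\mathcal A^c}\exp(\frac12\sum_i|Z_i|^2)]\le1$.
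\end{proof}

\subsection{The global bound and a change of measure}

Write $f=f_{\mu,t}$, so that $D^i_t=(\hat h^i-f^{X^i})(t)$. Define
\[
\gamma(x,\by)=\Gamma[f](x,\by)-f^x,\qquad R^i=\int\gamma(X^i,\cdot)\,d(m^n)^{\otimes\sd}.
\]
The kernels $f$ and $\gamma$ are tame, and $\int\gamma(x,\cdot)\,d\mu^{\otimes\sd}=0$ by \eqref{eq:f}. Proposition \ref{pr:closed} can be rewritten as
\begin{equation}\label{eq:first}
(I+\cK_{m^n})(\hat h-f)=R+r .
\end{equation}
Let $Q_t=\sum_i|R^i|^2$ and $\tilde Q_t=\sum_i|r^i|^2$. Lemma \ref{lm:stab}, with $\nu=m^n$, gives
\begin{equation}\label{eq:sumD}
\sum_i|D^i_t|^2\le\sum_i|\hat h^i-f^{X^i}|^2\le C(Q_t+\tilde Q_t).
\end{equation}
By Lemma \ref{lm:V}(2) and the entropy inequality, $\E Q_t\le Ct(1+H_n(t))$. By Proposition \ref{pr:closed}, $\E\tilde Q_t\le C(t^2+1/n)$. So \eqref{eq:Hk} with $k=n$ and Gronwall's inequality yield
\begin{equation}\label{eq:global}
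H_n(t)\le C(t^2+1/n),\qquad\E[Q_t+\tilde Q_t]\le C(t+1/n).
\end{equation}
This proves the first assertion of Proposition \ref{pr:exp}. Under (M) we can say more.

\begin{lemma}\label{lm:transfer}
Suppose \textup{(M)} holds. There are $q_*<\infty$ and an event $\mathcal A_n$, with $\P(\mathcal A_n^c)\le C_qn^{-q}$ for every $q$, such that every $\cG_T$-measurable $Y\ge0$ satisfies
\begin{equation}\label{eq:transfer}
\E[Y1_{\mathcal A_n}]\le C\big(\E_\mu Y^{q_*}\big)^{1/q_*}.
\end{equation}
If $Y$ is an average of values $F(X^{i_1},\dots,X^{i_l})$ of a tame kernel, then
\begin{equation}\label{eq:transfer2}
\|Y\|_q\le C_q\big(\E_\mu|Y|^{qq_*}\big)^{1/(qq_*)}+C_q/n .
\end{equation}
\end{lemma}

\begin{proof}
Now $\tilde Q_t=\cO(1/n)$, so $\mathcal A_n=\{\int_0^T\tilde Q_t\,dt\le1\}$ has the required probability. Let $\tau$ be the first time at which $\int_0^t\tilde Q_s\,ds$ exceeds $1$, with $\tau=T$ if there is none. Under $\mu^{\otimes n}$ the processes $\bar B^i=W^i-\int_0^\cdot V_s(\mu,X^i)\,ds$ are independent Brownian motions. The density process $Z$ of $\pi^n$ is the stochastic exponential of $\sum_i\int D^i\,d\bar B^i$.

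By \eqref{eq:sumD} and Lemma \ref{lm:V}(2), Lemma \ref{lm:novikov} applies to the integrand $D_t1_{t\le\tau}$. It gives $\E_\mu Z_\tau^{1+\delta}\le C$ for some $\delta>0$. Since $Z_T=Z_\tau$ on $\mathcal A_n$, H\"older's inequality proves \eqref{eq:transfer}.

For \eqref{eq:transfer2}, apply \eqref{eq:transfer} to $|Y|^q$. On $\mathcal A_n^c$ use Cauchy--Schwarz and the crude bound $Y=\cO(n^{\bar p})$, which follows from (T2) and $h^i_t=\cO(n^{\bar p})$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:exp}}

Assume (M). Let $\gamma^{(l)}(x,y)$ be obtained from $\gamma(x,\by)$ by setting $y^l=y$ and integrating the other $y^j$ against $\mu$. Define
\begin{equation}\label{eq:Psi}
\Psi(\cdot,y)=(I+\cK_\mu)^{-1}\sum_{l=1}^\sd\gamma^{(l)}(\cdot,y),\qquad\psi_t(x,y)=\Psi(x,y)(t).
\end{equation}
Thus $\psi_t(x,\cdot)$ plays the role of the flat derivative of $V_t(\cdot,x)$ at $\mu$. The kernel $\Psi$ is tame. Each $\gamma^{(l)}(x,\cdot)$ is centered under $\mu$, so linearity and uniqueness in Lemma \ref{lm:stab} give $\int\Psi(x,y)\,\mu(dy)=0$.

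By (T1) and \eqref{eq:transfer2}, any value of a tame kernel at the paths $X^i$ is $\cO(1)$. This covers $\psi_t(X^1,X^2)$, $\psi_t(X^1,X^1)$, $f^{X^i}$ and $R^i$. From \eqref{eq:first} and Lemma \ref{lm:stab} we then get $\hat h^i=\cO(1)$. Hence the drift $\E[h^1_t\,|\,\cG^1_t]$ of $w$ under $\pi^1$ is $\cO(1)$, and (T2) bounds the moments of $\psi_t$ under the product laws. This proves (1). Part (2) follows from Lemma \ref{lm:V}(1) and \eqref{eq:transfer2}.

For (3), let $f_1^x=\int\Psi(x,y)\,m^n(dy)$. By \eqref{eq:Psi}, $(I+\cK_\mu)f_1=\sum_l\int\gamma^{(l)}(\cdot,y)\,m^n(dy)$. Subtracting $(I+\cK_{m^n})f_1$ from \eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
\big((I+\cK_{m^n})(\hat h-f-f_1)\big)^{X^i}=r^i+\int F(X^i,\by,y')\,(m^n)^{\otimes(\sd+1)}(d\by,dy'),
\end{equation}
where
\[
F(x,\by,y')=\Big[\gamma(x,\by)-\sum_l\gamma^{(l)}(x,y^l)\Big]-\Big[\Lambda[\Psi(\cdot,y')](x,\by)-\big(\cK_\mu\Psi(\cdot,y')\big)^x\Big].
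\]
This kernel is tame. The first bracket vanishes when all but at most one of the $y^l$ are integrated against $\mu$. The second vanishes when $y'$ is integrated, and also when all of $\by$ is integrated. So $F$ satisfies the stronger hypothesis of Lemma \ref{lm:V}(1). By \eqref{eq:transfer2} and Proposition \ref{pr:closed}, the right side of \eqref{eq:second} is $\cO(1/n)$. Lemma \ref{lm:stab} now gives $\hat h^i-f^{X^i}-f_1^{X^i}=\cO(1/n)$. Evaluate at $u=t$, and remove the diagonal term $\frac1n\psi_t(X^i,X^i)=\cO(1/n)$. \qed

\section{Lower bounds}\label{se:lower}

\subsection{Proof of Theorem \ref{th:lower}(1)}

\emph{Step 1: the kernel $\psi_t$ is nonzero for small $t$.} Norms in this step are in $L^2$ of a power of $\mu$, and $t\to0$. Tame kernels are $O(\sqrt t)$ by (T1), so $\Lambda[f]$ and $\cK_\mu\Psi$ are $O(t^{3/2})$ by \eqref{eq:Lam}. Up to this error, $\psi_t(x,\cdot)$ is the sum of the centered one-variable projections of $\Gamma^0(x,\cdot)(t)$.

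Under $\mu$, the process $b=w-\int_0^\cdot V_s(\mu,\cdot)\,ds$ is a Brownian motion independent of the initial point. By continuity of paths and dominated convergence, up to $o(\sqrt t)$ we may replace every spin in $\Gamma^0(t)$ by its initial value, and $w$ by $b$. Computing the projections gives
\[
\psi_t(x,y)=\xi'(q_0)(y_0^2-q_0)\,b_t(x)+\eta(q_0)\,x_0y_0\,b_t(y)+o(\sqrt t).
\]
The two terms are orthogonal, so $t^{-1}\int\psi_t^2\,d\mu^{\otimes2}\to v_0>0$. Hence $\psi_t\ne0$ for $t$ in some interval $(0,t_0]$.

\smallskip
\emph{Step 2: the linear term fluctuates under $\P$.} Put $\zeta_k=\sum_{j=2}^k\psi_t(X^1,X^j)$ and $v_n(t)=\E\zeta_n^2/n$. We claim that $\liminf_nv_n(t)>0$ for $0<t\le t_0$. Choose $|\varphi|\le1$ such that $\chi=\int\varphi(x)\psi_t(x,\cdot)\,\mu(dx)$ is not a.e.\ zero, and let
\[
Y_n=n^{-3/2}\sum_{i\ne j}\varphi(X^i)\,\psi_t(X^i,X^j).
\]
Under $\mu^{\otimes n}$, the central limit theorem for U-statistics shows that $Y_n$ converges in law to a Gaussian of variance $\int\chi^2d\mu>0$. Apply \eqref{eq:transfer} to $1_{|Y_n|\le\epsilon}$. For $\epsilon$ small we get $\limsup_n\P(|Y_n|\le\epsilon)\le1/2$. The claim follows, since $\E Y_n^2\le v_n(t)$ by Cauchy--Schwarz and exchangeability.

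\smallskip
\emph{Step 3: entropy.} Let $2\le k\le n$. The variable $\zeta_k$ is $\cG^k_t$-measurable. By exchangeability and Proposition \ref{pr:exp},
\[
\E[D^{1,k}_t\zeta_k]=\E[D^1_t\zeta_k]=\frac{k-1}{n-1}\,\E[D^1_t\zeta_n]\ge\frac{k-1}{n-1}\big(v_n(t)-Cn^{-1/2}\big).
\]
Also $\E\zeta_k^2=(k-1)a+(k-1)(k-2)a'$, where $a=\E\psi_t(X^1,X^2)^2\le C$ and $a'$ does not depend on $k$. Since $\E\zeta_n^2\le Cn$, we have $a'\le C/n$, and so $\E\zeta_k^2\le C(k-1)$. By Cauchy--Schwarz and \eqref{eq:Hk},
\[
H_k(T)\ge c\,\frac{k(k-1)}{n^2}\int_0^{t_0}\big(v_n(t)-Cn^{-1/2}\big)_+^2\,dt .
\]
By Step 2 and Fatou's lemma, the integral is bounded below for large $n$.

\smallskip
\emph{Step 4: total variation.} Let $\mathsf L=M^k_T+\frac12[M^k]_T$ be the log-density \eqref{eq:loglik}. Proposition \ref{pr:Dk} gives $[M^k]_T=\cO(k^2/n^2)$, and so $\|\mathsf L\|_4\le Ck/n$. On the other hand, $\|M^k_T\|_2^2=2H_k(T)\ge ck^2/n^2$. Thus there is $\epsilon>0$ such that $\|\mathsf L\|_2\ge ck/n$ for $2\le k\le\epsilon n$. The Paley--Zygmund inequality gives $\P(|\mathsf L|\ge ck/n)\ge c$, and therefore
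\[
\|\pi^k-\mu^{\otimes k}\|_{\TV}=\tfrac12\E|1-e^{-\mathsf L}|\ge ck/n .
\]
For $k>\epsilon n$, use that the left side is nondecreasing in $k$. \qed

\subsection{Proof of Theorem \ref{th:lower}(2)}

Let $\varphi^i=\cos(W^i_t/\sqrt t)$, and put $\kappa=\beta^3\,\E[J_{12}^3]\int x^3d\mu_0\ne0$. We will show that
\begin{equation}\label{eq:third}
\limsup_{n\to\infty}\Big|\sqrt n\,\E[\varphi^1D^1_t]+\frac{\kappa t}{2\sqrt e}\Big|=o(t)\qquad\text{as }t\to0 .
\end{equation}
This suffices. Indeed, $\varphi^1$ is $\cG^1_t$-measurable and bounded by one, so $\E|D^{1,1}_t|^2\ge(\E[\varphi^1D^1_t])^2$. Then \eqref{eq:Hk} and Fatou's lemma give $\liminf_nnH_1(T)>0$, and $H_k(T)\ge kH_1(T)$ by superadditivity.

By \eqref{eq:first},
\[
D^1_t=-\big(\cK_{m^n}(\hat h-f)\big)^{X^1}(t)+R^1(t)+r^1(t).
\]
By \eqref{eq:Lam}, \eqref{eq:sumD}, \eqref{eq:global} and exchangeability, the first term has $L^2$ norm at most $Ct(t+1/n)^{1/2}n^{-1/2}$. Its contribution to \eqref{eq:third} is $O(t^{3/2})$.

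For the second term, write $\sqrt n\,\E[\varphi^1R^1(t)]=\E Y$ with $Y=n^{-1/2}\sum_i\varphi^iR^i(t)$. We have $Y^2\le Q_t$. Also $\E_\mu Y=O(n^{-1/2})$, because only the diagonal terms of $R^i$ contribute. By \eqref{eq:hel}, \eqref{eq:global} and Lemma \ref{lm:V}(2),
\[
|\E Y-\E_\mu Y|^2\le2H_n(t)\,(\E Q_t+\E_\mu Q_t)\le C(t^2+1/n)(t+1/n).
\]
This contribution is again $O(t^{3/2})$.

For the third term, Proposition \ref{pr:closed} and exchangeability give
\[
\sqrt n\,\E[\varphi^1r^1(t)]=\frac{\beta^3\E J_{12}^3}2\,\E\big[\varphi^1X^2_t(\Sigma^2-A)\big]+O(n^{-1/2}),
\]
where $\Sigma=\int_0^t(X^2_s\,dB^1_s+X^1_s\,dB^2_s)$ and $A=[\Sigma]_t$. The operator norm of a subgaussian symmetric matrix satisfies $\E\|J\|_{\mathrm{op}}^2\le Cn$ \cite[Section 4.4]{V}. Hence $\E(h^1_s)^2=\frac1n\sum_i\E(h^i_s)^2\le C$. It follows that $\|W^1_t-B^1_t\|_2\le Ct$ and that $\ent(\pi^1\,\|\,P)\le C$. By the latter bound, $\sup_{s\le t}|X^1_s-X^1_0|\to0$ as $t\to0$ in probability, and so in every $L^q$, uniformly in $n$.

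We may therefore replace $W^1$ by $B^1$, and all spins by their initial values, at a cost $o(t)$ which is uniform in $n$. Since $X_0$ and $B$ are independent, with $G$ a standard Gaussian,
\[
\E\big[\varphi^1X^2_t(\Sigma^2-A)\big]=t\,\E[(G^2-1)\cos G]\int x^3d\mu_0+o(t)=-\frac t{\sqrt e}\int x^3d\mu_0+o(t).
\]
This proves \eqref{eq:third}. \qed

\appendix

\section{A local Novikov estimate}

\begin{lemma}\label{lm:novikov}
Let $B$ be a Brownian motion in any dimension. Let $\theta$ be progressive, with $|\theta_t|^2\le a_t+a'_t$ for nonnegative processes such that $\sup_{t\le T}\E e^{c_0a_t}\le C_0$ and $\int_0^Ta'_t\,dt\le C_0$ a.s. Then the stochastic exponential $Z$ of $\int\theta\cdot dB$ is a martingale, and $\E Z_T^{1+\delta}\le C$. The constants $\delta>0$ and $C$ depend only on $(c_0,C_0,T)$.
\end{lemma}

\begin{proof}
Cut $[0,T]$ into intervals $[t_j,t_{j+1}]$ of length at most $c_0/6$. Let $N$ be the stochastic integral over one of them, and $z=Z_{t_{j+1}}/Z_{t_j}$. Jensen's inequality gives $\E e^{6[N]}\le C$, so Novikov's condition holds on each interval. Writing $z^2=e^{2N-4[N]}e^{3[N]}$ and using Cauchy--Schwarz, we get $\E z^2\le C$.

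Suppose that $\E Z_{t_j}^s\le C$ for some $s\in(1,2]$, and put $s'=2s/(s+1)\in(1,2)$. Since $\E[z\,|\,\mathcal F_{t_j}]=1$, H\"older's inequality gives $\E[z^{s'}\,|\,\mathcal F_{t_j}]\le\E[z^2\,|\,\mathcal F_{t_j}]^{s'-1}$. As $s'/s+(s'-1)=1$, a second application gives
\[
\E Z_{t_{j+1}}^{s'}\le(\E Z_{t_j}^s)^{s'/s}(\E z^2)^{s'-1}.
\]
We conclude by induction on $j$.
\end{proof}

\section{Proof of Proposition \ref{pr:limit}}\label{ap:limit}

Let $G_t(\nu)=\ent(\nu[t]\,\|\,P[t])$, and suppose $G_T(\nu)<\infty$. Put
\[
\omega_t(x)=\sum_p\int\Big|\int_0^ty^1_s\cdots y_s^{p-1}\,dw_s(x)\Big|\,\nu^{\otimes\sd}(d\by).
\]
By Jensen's inequality, $\int e^{c\omega_t^2}dP\le2$ with $c$ independent of $\nu$. By the entropy inequality, $\int\omega_t\,d\nu\le C(1+G_t(\nu))^{1/2}$. The same bound holds for the $\nu(dy^1)$-integral of the absolute value of each $dw(y^1)$ integral in \eqref{eq:Gamma}, uniformly in the other paths. So Lemma \ref{lm:stab} defines $f_{\nu,t}$, and
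\begin{equation}\label{eq:fbound}
|V_t(\nu,x)|\le|f^x_{\nu,t}|\le C\big(\omega_t(x)+1+G_t(\nu)^{1/2}\big).
\end{equation}

By Lemma \ref{lm:novikov}, the stochastic exponential of $\int V_t(\nu,\cdot)\,dw_t$ is the density with respect to $P$ of a probability measure $\Phi(\nu)$. This density is positive and lies in $L^{1+\delta}(P)$. By Girsanov's theorem, the solutions in Proposition \ref{pr:limit} are exactly the fixed points of $\Phi$. From \eqref{eq:fbound} and the entropy inequality,
\[
G_t(\Phi(\nu))=\frac12\int_0^t\!\int V_s(\nu,\cdot)^2\,d\Phi(\nu)\,ds\le C\int_0^t\big(1+G_s(\Phi(\nu))+G_s(\nu)\big)ds .
\]
By Gronwall's inequality, for $L$ large the set $\mathcal M=\{\nu:G_t(\nu)\le e^{Lt}\text{ for all }t\le T\}$ is mapped into itself by $\Phi$, and contains every fixed point of finite entropy. It contains $P$, and it is complete in the Hellinger metric by lower semicontinuity of entropy.

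For $\nu,\nu'\in\mathcal M$, equation \eqref{eq:f} gives
\[
(I+\cK_{\nu'})(f_{\nu',s}-f_{\nu,s})=\int\Gamma[f_{\nu,s}](\cdot,\by)\,\big(\nu'^{\otimes\sd}-\nu^{\otimes\sd}\big)(d\by).
\]
By \eqref{eq:fbound}, $|\Gamma[f_{\nu,s}]|$ is uniformly subgaussian under $P^{\otimes(\sd+1)}$. So its second moment is bounded under any product of elements of $\mathcal M$. Now use \eqref{eq:hel}, Lemma \ref{lm:stab}, and the subadditivity of $\Hel^2$ over products:
\begin{align*}
\Hel^2\big(\Phi(\nu)[t],\Phi(\nu')[t]\big)&\le\frac12\int_0^t\!\int|V_s(\nu,\cdot)-V_s(\nu',\cdot)|^2\,d\Phi(\nu)\,ds\\
&\le C\int_0^t\Hel^2(\nu[s],\nu'[s])\,ds .
\end{align*}
Hence some iterate of $\Phi$ is a contraction of $\mathcal M$, and $\Phi$ has exactly one fixed point there. \qed

\end{document}
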